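# Generalized Pesin Identities for Ensembles of Trajectories at the Onset of Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the period-doubling onset of chaos the Lyapunov exponent vanishes, and a $q$-deformed identity has been put in the place of Pesin's. That identity has been derived for selected positions on the attractor, observed at selected times. For ensembles spread over phase space it rests on numerical evidence and has been disputed. Here we obtain an exact expression for the sensitivity to initial conditions that covers all times and all but countably many initial positions. From it we prove: (i) universal power laws for the moments of the sensitivity and for the $q$-entropies of trajectories, with exponents given by explicit transfer operators; (ii) a continuous family of Pesin-type identities, which contain an additional term equal to an inverse generalized dimension of the attractor; (iii) an exact equation for the ensemble index, so far known only numerically as $q\simeq0.36$, and the existence of a strictly larger index for the entropy of trajectories; (iv) the exact envelopes of the sensitivity fluctuations for almost every initial position; and (v) the range of validity of the duality $q\leftrightarrow2-q$ within the attractor.

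## 1. Introduction

For a chaotic one-dimensional map, Pesin's identity equates the rate at which trajectories separate with the rate at which they produce information. Both rates are zero at the Feigenbaum point. The sensitivity to initial conditions, $\xi_t$, then fluctuates between power laws, and one may ask what relation between sensitivity and entropy survives on this slower scale.

The answer reviewed by Robledo [1] is the identity $K_q=\lambda_q$ between a rate of growth of the Tsallis entropy and a $q$-generalized Lyapunov exponent. It was proposed in [2] and derived in [3,4], with

$$q=q_0\equiv1-\frac{\ln2}{(\zeta-1)\ln\alpha},\tag{1}$$

where $\zeta$ is the order of the maximum of the map and $\alpha$ is Feigenbaum's constant ($q_0=0.2445\ldots$ for $\zeta=2$). The fluctuations on the attractor had been analyzed earlier in [5,6], and $q_0$ was related to the extreme scalings of the multifractal in [7]. The index remains in use [8]. Its derivation, however, concerns trajectories that start at particular points of the attractor and are observed along particular subsequences of times.

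Much less is known about initial positions chosen at random. Grassberger and Scheunert [9] described the descent of such trajectories through the hierarchy of gaps of the attractor. They found that the geometric mean of the distance to the attractor decays as $t^{-1/D_1}$, where $D_1$ is the information dimension. They also found that the arithmetic mean of $\xi_t$ outgrows every power of $t$, while its geometric mean grows as $t^\gamma$. The value $\gamma=0.599\pm0.003$ is numerical [11].

Añaños and Tsallis [10] reported from simulations that the ensemble average of $\ln_q\xi_t\equiv(\xi_t^{1-q}-1)/(1-q)$ grows linearly for $q=0.36\pm0.01$, and that a coarse-grained $q$-entropy grows at the same rate. Grassberger [11] remarked that this average is hard to estimate either analytically or numerically. He also objected that the entropy employed refers to positions at one time, whereas that of Kolmogorov and Sinai refers to whole trajectories, and he concluded that there is no generalized Pesin identity at the Feigenbaum point. Replies appear in [12], and a version of $K_q=\lambda_q$ with escape through added holes appears in [13]. We know of no derivation of the ensemble index.

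Here we solve the ensemble problem for both kinds of entropy. The moments of the sensitivity factorize into two partition functions. One describes the dynamics within the attractor and is a sum of powers of its diameters. The other describes the dynamics towards the attractor, and it alone determines the entropies of trajectories.

Several ingredients are borrowed. The picture of a level-by-level descent is from [9]. The free energy of the attractor is due to Vul, Sinai and Khanin [14] (see also [15]), and the two contractions that generate the attractor are Feigenbaum's presentation functions [16]. On the attractor, the sensitivity was written as a ratio of diameters in [4]. Jiang [17] built an induced Markov map on the nested intervals that we use, in order to study conjugacies. Our additional step is to embed the two presentation functions in an infinite family that codes the whole basin and keeps exact account of the iteration time.

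Section 2 fixes the setting and states the results. Section 3 derives the expression for the sensitivity and the partition functions. Section 4 treats ensembles that approach the attractor, and Section 5 treats single trajectories and the ensemble within the attractor. Section 6 discusses the scope of the results.

## 2. Sensitivity and Entropy at the Period-Doubling Accumulation Point

### 2.1. The Map and Its Renormalizations

We consider the map $x\mapsto1-\mu|x|^\zeta$ at the accumulation point $\mu_\infty$, with $\zeta$ an even integer. We rescale $x$ so that the negative fixed point lies at $-1$. This gives an even map $f$ of $I=[-1,1]$ into itself, with $f(\pm1)=-1$. The customary phase space is a subinterval of $I$. Superscripts on maps denote iteration.

The renormalized maps are $f_0=f$ and

$$f_{k+1}(y)=-b_k^{-1}f_k^2(-b_ky),\tag{2}$$

where $b_k\in(0,1)$ is the positive fixed point of $f_k$. Each $f_k$ is an even map of $I$ into itself, with $f_k(\pm1)=-1$, negative Schwarzian derivative, and a single critical point, of order $\zeta$, at $0$.

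We use the theorem on exponential convergence of renormalization [18–20]: there is $\theta<1$ such that

$$|f_k-g|\le C\theta^k\tag{3}$$

on a complex neighborhood of $I$. Here $g$ is the fixed point of Equation (2). Its only critical point is $0$, again of order $\zeta$, and its positive fixed point is $1/\alpha$. In particular $|b_k-1/\alpha|\le C\theta^k$. We also use two standard facts [21]. All periodic orbits of $f$ and $g$ are repelling. On an interval without critical points, a map with negative Schwarzian derivative has its smallest absolute slope at an endpoint.

Applying the second fact on $[b_k,1]$ and using Equation (3), we find constants $\beta<1<\Lambda\le L$ such that, for all $k$ and also for $g$,

$$c\le b_k\le\beta,\qquad |f_k'|\le L,\qquad |f_k'(y)|\asymp|y|^{\zeta-1},\qquad |f_k'(y)|\ge\Lambda\ \text{ for }\ b_k\le|y|\le1.\tag{4}$$

Throughout, $c$ and $C$ denote positive constants that may depend on the map, the ensemble and $q$, but not on time or on the level of renormalization. We write $A\asymp B$ when $cB\le A\le CB$.

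### 2.2. Ensembles and Generalized Pesin Identities

An ensemble is a bounded probability density $\varrho$ on $I$ that is bounded away from zero on some subinterval. Brackets $\langle\cdot\rangle$ denote its averages. An overbar denotes the average over the times $T\le t<2T$.

The initial positions that share an itinerary $(\operatorname{sgn}x_0,\ldots,\operatorname{sgn}x_{t-1})$ form a lap, that is, a maximal interval of monotonicity of $f^t$. If $p_i$ are the nonzero probabilities of the laps, the $q$-entropy of trajectories is

$$S_q(t)=\frac{\Gamma_t(q)-1}{1-q},\qquad\Gamma_t(q)=\sum_ip_i^q,\tag{5}$$

with $S_1=-\sum_ip_i\ln p_i$. This is the Kolmogorov–Sinai construction applied to the ensemble $\varrho$. The sensitivity is $\xi_t(x)=|(f^t)'(x)|$, and its moments are

$$M_T(q)=\overline{\langle\xi_t^{1-q}\rangle}=\frac1T\sum_{T\le t<2T}\int_I\xi_t(x)^{1-q}\varrho(x)\,dx.\tag{6}$$

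Let $u$ be the inverse of the increasing branch of $g$, and define on $I$

$$\psi_0(y)=-y/\alpha,\qquad\psi_{-m}(y)=u^m(-y/\alpha),\qquad\psi_m=-\psi_{-m},\qquad m=1,2,\ldots\tag{7}$$

For $q>0$, let $2^{P(q)}$ be the spectral radius, on continuous functions, of the operator

$$(\mathcal L_qh)(y)=\sum_{m\in\mathbb Z}|\psi_m'(y)|^q\,h(\psi_m(y)).\tag{8}$$

For real $s$, let $2^{F(s)}$ be the spectral radius obtained with exponent $s$ when only $m=0,1$ are kept. Both functions depend on $g$ alone and are therefore universal. The second is the known free energy of the attractor. It gives the generalized dimensions through $F((1-p)D_p)=p$ and $D_1=-1/F'(0)$ [14,15].

We shall prove the following five statements.

**(i) Power laws.** For large times,

$$\Gamma_t(q)\asymp t^{P(q)},\qquad q>0,\tag{9}$$

$$M_T(q)\asymp T^{P(q)+F(1-q)-1},\qquad0<q<\frac{\zeta}{\zeta-1}.\tag{10}$$

These ranges are optimal. For $q\le0$ both quantities outgrow every power, and for $q\ge\zeta/(\zeta-1)$ the moment is infinite.

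**(ii) Pesin-type identities.** Define the rates per unit logarithmic time

$$\mathcal K_q=\lim_{t\to\infty}\frac{\ln\Gamma_t(q)}{(1-q)\ln t},\qquad\gamma_q=\lim_{T\to\infty}\frac{\ln M_T(q)}{(1-q)\ln T},$$

together with $\mathcal K_1=\lim S_1(t)/\ln t$ and $\gamma_1=\lim\overline{\langle\ln\xi_t\rangle}/\ln T$. For $0<q<\zeta/(\zeta-1)$ these limits exist, and

$$\mathcal K_q=\gamma_q+\frac1{D_{F(1-q)}}.\tag{11}$$

In particular $\mathcal K_1=-P'(1)=\gamma_1+1/D_1$.

**(iii) Two entropic indexes.** There is exactly one real $q=q_{\rm av}$ for which $\overline{\langle\ln_q\xi_t\rangle}\asymp T$, and exactly one real $q=q_{\rm KS}$ for which $S_q(t)\asymp t$. They satisfy

$$P(q_{\rm av})+F(1-q_{\rm av})=2,\qquad P(q_{\rm KS})=1,\qquad0<q_{\rm av}<q_{\rm KS}<1.\tag{12}$$

At $q_{\rm av}$, the ratio of the averaged coarse-grained entropy of [10] to $\overline{\langle\ln_q\xi_t\rangle}$ tends to one.

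**(iv) Single trajectories.** Let $\ell_t(x)$ be the length of the lap of $f^t$ that contains $x$. For Lebesgue-almost every $x$,

$$-\frac{\ln\ell_t(x)}{\ln t}\to\mathcal K_1,\qquad\frac{\ln\xi_t(x)}{\ln t}\to\mathcal K_1-\frac1{D_1}.\tag{13}$$

The first limit is along all times, and the second is along a set of times of density one. Over all times,

$$\limsup_{t\to\infty}\frac{\ln\xi_t(x)}{\ln t}=\mathcal K_1-\frac1{D_{-\infty}},\qquad\liminf_{t\to\infty}\frac{\ln\xi_t(x)}{\ln t}=\mathcal K_1-\frac1{D_\infty}.\tag{14}$$

**(v) Dynamics within the attractor.** For the invariant probability measure $\nu$ of the attractor,

$$\overline{\langle\xi_t^{1-q}\rangle_\nu}\asymp T^{F(1-q)+F(q-1)-2},\qquad q<2-q_0,\tag{15}$$

and this moment is infinite for $q\ge2-q_0$.

## 3. Hierarchical Structure of the Dynamics towards the Attractor

### 3.1. Preimages and Waiting Times

The map $f_k$ takes $[-1,-b_k]$ increasingly onto $[-1,b_k]$. Let $u_k$ be its inverse there, and define $\psi_{k,m}$ by Equation (7) with $u_k$ and $b_k$ in place of $u$ and $1/\alpha$.

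The intervals $\psi_{k,m}(I)$ lie side by side in the order of $m\in\mathbb Z$ and fill $(-1,1)$. A point in the interior of $\psi_{k,m}(I)$ waits exactly $|m|$ iterations of $f_k$ before entering $[-b_k,b_k]$. By construction and by Equation (4),

$$f_k^{|m|}\circ\psi_{k,m}=\psi_{k,0},\qquad cL^{-|m|}\le|\psi_{k,m}'|\le\beta\Lambda^{-|m|},\qquad|\psi_{k,m\pm1}'|\asymp|\psi_{k,m}'|.\tag{16}$$

Every step of the wait is expanding, so that

$$1\le|(f_k^r)'(y)|\le|(f_k^{|m|})'(y)|\le L^{|m|},\qquad y\in\psi_{k,m}(I),\quad0\le r\le|m|.\tag{17}$$

To a word $w=(m_0,\ldots,m_{n-1})\in\mathbb Z^n$ we associate a map, an interval, a relative length and a total waiting time:

$$\Psi_w=\psi_{0,m_0}\circ\cdots\circ\psi_{n-1,m_{n-1}},\qquad I_w=\Psi_w(I),\qquad d_w=\tfrac12|I_w|,\qquad\tau(w)=\sum_{k<n}|m_k|2^k.\tag{18}$$

For each $n$ the intervals $I_w$ partition $I$ up to a countable set, and $d_w\le\beta^n$. Thus all but countably many $x$ have a unique infinite word. We define $\Psi_w$ and $d_w$ in the same way for words that start at a later level.

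The chain rule gives $|\psi_{k,m}''/\psi_{k,m}'|\le C\sum_{i\ge0}\Lambda^{-i}\le C$. It follows that $|\Psi_w''/\Psi_w'|\le C\sum_{i\ge0}\beta^i\le C$, and therefore

$$|\Psi_w'(y)|\asymp d_w,\qquad d_{ww'}\asymp d_wd_{w'}.\tag{19}$$

These bounds are uniform in $y$, in $w$ and in its continuation $w'$.

### 3.2. An Exact Expression for the Sensitivity

For $0\le j<2^n$, write $\Psi_{n,j}$ and $d_{n,j}$ for the map and length of the word formed by the $n$ binary digits of $j$, least significant first. The two branches involved satisfy

$$f_k\circ\psi_{k,1}=\psi_{k,0},\qquad f_k\circ\psi_{k,0}=\psi_{k,1}\circ f_{k+1}.\tag{20}$$

The first identity is contained in Equation (16). Both sides of the second take values in $[b_k,1]$, where $f_k$ is injective. Their images under $f_k$ agree by Equation (2), so they are equal.

Now move $f$ from left to right through $\Psi_{n,j}$ by means of Equation (20). Each initial $0$ becomes a $1$, and the first $1$ becomes a $0$ and ends the process. This is binary subtraction of one:

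$$f\circ\Psi_{n,j}=\Psi_{n,j-1}\quad(j\ge1),\qquad f\circ\Psi_{n,0}=\Psi_{n,2^n-1}\circ f_n.\tag{21}$$

The intervals $\Psi_{n,j}(I)$ are thus the $2^n$ cyclically visited bands that cover the attractor, and the $d_{n,j}$ measure their diameters.

Equation (21) gives $f^{2^n}\circ\Psi_{n,0}=\Psi_{n,0}\circ f_n$. Together with Equation (16), this yields

$$f^{|m|2^n}\circ\Psi_{n,0}\circ\psi_{n,m}=\Psi_{n+1,0}.$$

By induction, $f^{\tau(w)}\circ\Psi_w=\Psi_{n,0}$ for every word of length $n$. In particular $f^t$ is monotone on $I_w$ for $t\le\tau(w)$, and $\Psi_w(0)$ is a turning point of $f^t$ for $t>\tau(w)$.

Any $t\ge\tau(w)$ can be written uniquely as $t=\tau(w)+r2^n-j$, with $r\ge0$ and $0\le j<2^n$. Further use of Equation (21) gives

$$f^t\circ\Psi_w=\Psi_{n,j}\circ f_n^r.\tag{22}$$

For binary words this also holds when $0\le t<\tau(w)$, with $r=0$. Differentiating at $x=\Psi_w(y)$, we obtain

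$$\xi_t(x)=\frac{|\Psi_{n,j}'(f_n^r(y))|}{|\Psi_w'(y)|}\,|(f_n^r)'(y)|\asymp\frac{d_{n,j}}{d_w}\,|(f_n^r)'(y)|.\tag{23}$$

The power law behind Equation (1) is the special case $w=(1,\ldots,1)$, $t=2^n-1$. Indeed $d_{n,0}=b_0\cdots b_{n-1}\asymp\alpha^{-n}$, and the derivative of the second identity in Equation (21) at $y=1$ gives $d_{n,2^n-1}\asymp\alpha^{-\zeta n}$. Hence $\xi_t\asymp\alpha^{(\zeta-1)n}=(1+t)^{1/(1-q_0)}$.

### 3.3. Two Partition Functions

The two lengths in Equation (23) lead to the sums

$$Y_n(q)=\sum_{w\in\mathbb Z^n}d_w^q\quad(q>0),\qquad Z_n(s)=\sum_{j=0}^{2^n-1}d_{n,j}^s.\tag{24}$$

The first is finite by Equation (16). The sum of diameters used in [1] to describe the rate of approach to the attractor corresponds to $Z_n(1)$.

We first show that long waits carry little weight. Put $\epsilon=\frac12\min(q,1)\ln\Lambda$. For any numbers $0\le\eta_k\le\epsilon$,

$$\sum_wd_w^q\exp\Big(\sum_k\eta_k|m_k|\Big)\le\exp\Big(C\sum_k\eta_k\Big)Y_n(q).\tag{25}$$

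To prove this, fix all symbols except $m_k$, and let $w^0$ be the word with $m_k=0$. Equations (16) and (19) give $d_w\le C\Lambda^{-|m_k|}d_{w^0}$, whence

$$\sum_{m_k}d_w^q\big(e^{\eta_k|m_k|}-1\big)\le C\eta_kd_{w^0}^q\le C\eta_k\sum_{m_k}d_w^q.$$

So the exponential factors can be removed one at a time, each at the cost of a factor $1+C\eta_k$. This proves Equation (25). The proof also applies to words that start at a later level, and to the map $g$. The choice $\eta_k=\epsilon2^{k-n}$ gives

$$\sum_wd_w^q\,e^{\epsilon\tau(w)/2^n}\le CY_n(q).\tag{26}$$

Next we show that

$$Y_n(q)\asymp2^{nP(q)},\qquad Z_n(s)\asymp2^{nF(s)}.\tag{27}$$

Let an asterisk mark quantities built from $g$. Equation (19) gives $Y^*_{n+n'}\asymp Y^*_nY^*_{n'}$. Thus $\ln Y_n^*+C$ is subadditive and $\ln Y_n^*-C$ is superadditive, so $\ln Y_n^*$ stays within a bounded distance of a linear function of $n$. Its slope is $P(q)\ln2$, because $\mathcal L_q$ is positive and $\mathcal L_q^n1\asymp Y_n^*(q)$. The same argument applies to $Z_n^*$.

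It remains to compare $f$ with $g$. For $k\ge k_0$, with $k_0$ large, the points $x=u_k(z)$ and $x^*=u(z^*)$ lie in a fixed interval on which $g'\ge\Lambda_1>1$. Hence

$$\Lambda_1|x-x^*|\le|g(x)-g(x^*)|\le|z-z^*|+C\theta^k.$$

Iteration gives $|u_k^i(z)-u^i(z^*)|\le\Lambda_1^{-i}|z-z^*|+C\theta^k$. Equation (3) also gives $|\ln f_k'(x)-\ln g'(x^*)|\le C|x-x^*|+C\theta^k$. Consequently

$$|\psi_{k,m}(y)-\psi_m(y^*)|\le\beta|y-y^*|+C\theta^k,$$

$$\Big|\ln\big|\psi_{k,m}'(y)/\psi_m'(y^*)\big|\Big|\le C|y-y^*|+C(1+|m|)\theta^k.$$

Evaluate $\Psi_w$ and $\Psi_w^*$ at the same point, for a word that starts at level $k_0$. By the first bound, the intermediate positions at level $k$ differ by at most $C\theta^k$. By the second,

$$|\ln(d_w/d_w^*)|\le C+C\sum_{k\ge k_0}\theta^k|m_k|.\tag{28}$$

Enlarge $k_0$ until $qC\theta^{k_0}\le\epsilon$. Apply Equation (25) with $\eta_k=qC\theta^k$, once to $f$ and once to $g$. It shows that the sums of $d_w^q$ and of $(d_w^*)^q$ are comparable. By Equation (19), the first $k_0$ symbols contribute only a constant factor. For binary words Equation (28) gives $d_w\asymp d_w^*$ directly. This proves Equation (27).

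The functions $P$ and $F$ are convex by Hölder's inequality, and strictly decreasing because $d_w\le\beta^n$. Since $Y_n(1)=1$ and $Z_n(0)=2^n$, we have $P(1)=0$ and $F(0)=1$. Equation (16) gives $2^{P(q)}\ge\sum_m(cL^{-|m|})^q$, so $P(q)\to\infty$ as $q\to0$.

Both functions are real analytic, by the following theorem [22]. Consider a finite or countable family of uniform contractions of an interval, with non-overlapping images and uniformly Hölder $\ln|\psi_m'|$. Its pressure is real analytic in the interior of the set of exponents $q$ for which $\sum_m\sup|\psi_m'|^q$ is finite.

## 4. Ensembles of Trajectories Approaching the Attractor

The lower bounds in Equations (9) and (10) both come from words with moderate waiting times. Choose a word $v$ such that $\varrho\ge c$ on $I_v$. By Equation (19), the words that begin with $v$ contribute at least $cY_n(q)$ to $Y_n(q)$. By Equation (26), those with $\tau(w)>A2^n$ contribute at most $Ce^{-\epsilon A}Y_n(q)$.

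Fix a large integer $A$, and let $\mathcal G_n$ be the set of words of length $n$ that begin with $v$ and have $\tau(w)\le A2^n$. Then

$$\sum_{w\in\mathcal G_n}d_w^q\ge cY_n(q).\tag{29}$$

For large $T$, define $n(T)$ by $(A+2)2^n\le T<(A+2)2^{n+1}$. If $w\in\mathcal G_{n(T)}$ and $T\le t<2T$, the integer $r$ of Equation (22) satisfies $2\le r\le R\equiv4(A+2)$.

The upper bounds use the following estimate, valid for any real $a$:

$$\sum_{n:\,2^n\le4T}2^{na}e^{-\epsilon T/2^n}\le CT^a.\tag{30}$$

It holds because $T/2^n$ runs over a geometric progression bounded below by $1/4$.

### 4.1. Entropies of Trajectories

For the lower bound in Equation (9), take $n=n(t)$ and $w\in\mathcal G_n$. The map $f_n^r$ has at most $2^R$ laps. It has turning points at $0$ and at $\psi_{n,1}(0)\ge b_n$, so between them there is a lap of length at least $2^{-R}b_n$. By Equation (22), the image of this lap under $\Psi_w$ is a lap of $f^t$. It lies in $I_w$ and has probability at least $cd_w$. Different words give different laps, and Equations (27) and (29) yield $\Gamma_t(q)\ge ct^{P(q)}$.

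For the upper bound when $0<q\le1$, take $2^{N-1}<t\le2^N$. If $w$ has length $N$, then either $t\le\tau(w)$ or Equation (22) holds with $r=1$. In both cases $f^t$ has at most two monotone pieces in $I_w$. Since $p\mapsto p^q$ is subadditive and $\varrho$ is bounded,

$$\Gamma_t(q)\le CY_N(q)\le Ct^{P(q)}.$$

When $q>1$ we need to bound the laps from above. For a word $w$ of length $n$,

$$x\in I_w,\quad\tau(w)+2^{n-1}<t\quad\Longrightarrow\quad\ell_t(x)\le Cd_w.\tag{31}$$

This is trivial for the empty word. Otherwise, change the last symbol of $w$ by $\pm1$. The two resulting intervals flank $I_w$ and have lengths comparable to $d_w$. Their waiting times are less than $t$, so each contains a turning point of $f^t$. This proves Equation (31).

For each $x$, take the longest initial word $w$ that satisfies the condition in Equation (31). The next symbol $m$ then obeys $\tau(w)+(|m|+1)2^n\ge t$. Bounding the indicator of this inequality by an exponential, we find

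$$\Gamma_t(q)\le C\int_I\ell_t(x)^{q-1}dx\le C\sum_{n:\,2^{n-1}<t}\ \sum_{w\in\mathbb Z^n}\sum_md_w^q\,\Lambda^{-|m|}\,e^{\epsilon[\tau(w)/2^n+|m|+1-t/2^n]}.$$

The sum over $m$ converges, and Equations (26), (27) and (30) bound the rest by $Ct^{P(q)}$. This completes the proof of Equation (9).

### 4.2. Moments of the Sensitivity

Put $s=1-q$. By Equations (19) and (23), for any measurable $E\subset I$ and $t\ge\tau(w)$,

$$\int_{\Psi_w(E)}\xi_t^s\,dx\asymp d_w^q\,d_{n,j}^s\int_E|(f_n^r)'(y)|^s\,dy.\tag{32}$$

For the lower bound take $n=n(T)$, $w\in\mathcal G_n$ and $E=\psi_{n,R}(I)$. Equations (16) and (17) show that the last integral is at least $c$. The time window is longer than $2^n$, so every $j$ occurs in it. Therefore

$$TM_T(q)\ge cY_n(q)Z_n(s).\tag{33}$$

For the upper bound take $2^{N-1}<2T\le2^N$. To each pair $(x,t)$ assign the longest initial word $w$ of $x$ that has length $n\le N$ and $\tau(w)\le t$.

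Suppose first that $n=N$. Then $r\le1$, and for each $w$ a given $j$ occurs at most once in the window. These pairs contribute to $TM_T(q)$ at most

$$CY_N(q)Z_N(s)\int_I\big(1+|f_N'|^s\big)\,dy.$$

By Equation (4), the integral is bounded uniformly in $N$ when $(\zeta-1)s>-1$, that is, when $q<\zeta/(\zeta-1)$.

Suppose now that $n<N$, and let $m$ be the next symbol. Then $\tau(w)\le t<\tau(w)+|m|2^n$. In this range $r\le|m|$, and each $j$ occurs $|m|$ times. Moreover,

$$\int_{\psi_{n,m}(I)}|(f_n^r)'|^s\,dy\le2\Lambda^{-\min(q,1)|m|}=2e^{-2\epsilon|m|}.$$

For $s\le0$ this holds because the integrand is at most one. For $s>0$, Equation (17) lets us replace $r$ by $|m|$, and a change of variable turns the integral into $b_n^s\int_I|\psi_{n,m}'|^q\,dy$.

Since $t\ge T$, only terms with $\tau(w)+|m|2^n>T$ occur. The contribution of level $n$ is therefore at most

$$CZ_n(s)\sum_{w,m}d_w^q\,|m|\,e^{-2\epsilon|m|}\,e^{\epsilon[\tau(w)/2^n+|m|-T/2^n]}\le CY_n(q)Z_n(s)\,e^{-\epsilon T/2^n},$$

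by Equation (26). We sum over $n$ with Equations (27) and (30), and combine the result with Equations (33) and (9). This gives the factorization

$$M_T(q)\asymp\Gamma_T(q)\,\frac{Z_N(1-q)}{2^N},\qquad2^N\asymp T,\tag{34}$$

which proves Equation (10).

It remains to treat the other values of $q$. If $q\le0$ and $0<q'<1$, then $\Gamma_t(q)\ge\Gamma_t(q')$, and Jensen's inequality gives $M_T(q)\ge M_T(q')^{(1-q)/(1-q')}$. Since $P(q')\to\infty$ as $q'\to0$, both quantities outgrow every power.

If $t>\tau(v)$, then $\xi_t$ has a zero of order $\zeta-1$ at $\Psi_v(0)$, near which $\varrho\ge c$. So $\langle\xi_t^{1-q}\rangle$ is infinite for $q\ge\zeta/(\zeta-1)$. Statement (i) is proved.

### 4.3. Pesin-Type Identities and Entropic Indexes

For $q\ne1$, Equations (9) and (10) give

$$\mathcal K_q-\gamma_q=\frac{1-F(1-q)}{1-q}.$$

By the relation between $F$ and $D_p$, this equals $1/D_p$ with $p=F(1-q)$.

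For $q=1$, the entropy $S_1$ lies between the Rényi entropies $\ln\Gamma_t(q)/(1-q)$ of orders $q=1\pm\eta$. By Jensen's inequality, $\overline{\langle\ln\xi_t\rangle}$ lies between the corresponding values of $\ln M_T(q)/(1-q)$. We divide by the logarithm of time, let time diverge, and then let $\eta\to0$. The result is $\mathcal K_1=-P'(1)$ and $\gamma_1=-P'(1)+F'(0)$. This proves (ii).

We turn to (iii). For $q\ge1$, both $S_q$ and $\overline{\langle\ln_q\xi_t\rangle}$ are bounded above by a multiple of the logarithm of time. For $q\le0$ they outgrow every power. Linear growth therefore requires $0<q<1$, and there it occurs exactly when the exponent in Equation (9) or (10) equals one.

Each of these exponents is convex in $q$, diverges as $q\to0$ and vanishes at $q=1$. Each thus takes the value one exactly once in $(0,1)$. Since $F(s)<1$ for $s>0$, we have

$$P(q_{\rm av})=2-F(1-q_{\rm av})>1.$$

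As $P$ is decreasing, $q_{\rm av}<q_{\rm KS}$.

The entropy used in [1,3,10] is built differently. One divides phase space into equal cells, fills the cell of $x$ uniformly, and forms the $q$-entropy $S_q^{\rm cell}$ of the cell occupations $\pi_i$ at time $t$. The cell size is sent to zero before $t$ grows.

In this limit the image distribution becomes uniform on an interval $\xi=\xi_t(x)$ cells long, provided $\xi\ne0$. If $\xi\ge1$, there are between $\xi-2$ and $\xi$ full cells, each with $\pi_i=1/\xi$, and at most two partly filled cells. If $\xi<1$, at most two cells are occupied. For $0<q<1$, every limiting value therefore obeys $|\sum_i\pi_i^q-\xi^{1-q}|\le2$, that is,

$$|S_q^{\rm cell}-\ln_q\xi_t|\le\frac2{1-q}.\tag{35}$$

At most $L^t+2$ cells are occupied, whatever their size, so the bound passes to the ensemble average by Fatou's lemma. This elementary comparison is the observation made in [3,11]. What Equation (10) adds is that $\overline{\langle\ln_q\xi_t\rangle}\asymp T$ at $q_{\rm av}$. The ratio of the two averages thus tends to one there, which completes (iii).

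### 4.4. Approximate Values for the Logistic Map

The following estimate for $\zeta=2$ is an uncontrolled approximation, and no proof depends on it. We replace the slopes in Equation (8) by constants:

$$|\psi_0'|=\alpha^{-1},\qquad|\psi_{\pm m}'|\simeq\kappa\,\alpha^{-1}B^{1-m}\quad(m\ge1).$$

Here $\alpha\simeq2.5029$ and $B=g'(-1)=g'(1/\alpha)^2\simeq2.564$, as follows from the known series for $g$ [15,23]. The exact condition $P(1)=0$ fixes $\kappa=(\alpha-1)(1-B^{-1})/2\simeq0.458$. For $F$ we use two scales, and fix the second by the published value $-F(1)\simeq0.8001$ [1,11]. This gives

$$2^{P(q)}\simeq\alpha^{-q}\Big(1+\frac{2\kappa^q}{1-B^{-q}}\Big),\qquad2^{F(s)}\simeq\alpha^{-s}+0.175^s.\tag{36}$$

Equation (12) requires $2^{P(q)+F(1-q)}=4$. The approximation gives about $4.06$ at $q=0.35$ and $3.97$ at $q=0.36$. Hence $q_{\rm av}\simeq0.36$, in agreement with the simulations of [10], although no sensitivity data were used.

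Equation (36) also gives $q_{\rm KS}\simeq0.65$ and $\mathcal K_1\simeq2.52$. With $1/D_1\simeq1.934$, Equation (11) then yields $\gamma_1\simeq0.59$, about two percent below the value measured in [11].

## 5. Sensitivity Fluctuations outside and within the Attractor

### 5.1. Fluctuations along Almost Every Trajectory

Let $w_n$ be the initial word of $x$ of length $n$. Almost every $x$ has the following three properties:

(a) $|m_k|\le C\ln k$ for large $k$.

(b) A run of zeros that starts at a large position $k$ has length at most $C\ln k$.

(c) $-n^{-1}\log_2d_{w_n}\to\mathcal K_1$.

By Equations (16) and (19), the set where $|m_k|>a$ has measure at most $C\Lambda^{-a}$. The set where a run of $a$ zeros starts at $k$ has measure at most $C\beta^a$. The Borel–Cantelli lemma gives (a) and (b).

For (c), Chebyshev's inequality bounds the measure of the set where $d_{w_n}>2^{-n(\mathcal K_1-\delta)}$ by $C2^{n\eta(\mathcal K_1-\delta)}Y_n(1+\eta)$. Since $P(1+\eta)=-\mathcal K_1\eta+o(\eta)$, this decays exponentially in $n$ for small $\eta>0$. The opposite deviation is bounded in the same way with $Y_n(1-\eta)$, and Borel–Cantelli applies again.

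Fix such an $x$. For large $t$ define $n$ by $\tau(w_n)\le t<\tau(w_{n+1})$, and let $n'$ be the last position before $n$ with $m_{n'}\ne0$. By (a) and (b), we have $n-n'=O(\ln n)$ and $2^{n'}\le t\le C2^n\ln n$. Hence $\log_2t=n+O(\ln n)$.

The map $f^t$ is monotone on $I_{w_{n+1}}$, and Equation (31) applies to $w_{n'}$. Therefore

$$d_{w_{n+1}}\le\ell_t(x)\le Cd_{w_{n'}}.$$

These two words differ by $O(\ln n)$ symbols. Only two of those symbols are nonzero, and they are of size $O(\ln n)$. By Equation (16), $\ln\ell_t=\ln d_{w_n}+O(\ln n)$, and (c) gives the first limit in Equation (13).

In Equation (23) we have $r\le|m_n|$, so Equation (17) bounds the logarithm of the last factor by $O(\ln n)$. We obtain

$$-\ln\ell_t(x)=\ln\xi_t(x)-\ln d_{n,j}+O(\ln\ln t).\tag{37}$$

This is the single-trajectory form of Equation (11). The information in the itinerary equals the logarithm of the sensitivity plus a term fixed by the size of the band that the trajectory occupies at time $t$.

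As $t$ runs from $\tau(w_n)$ to $\tau(w_{n+1})-1$, each $j$ occurs $|m_n|$ times. Chebyshev's inequality with $Z_n(\pm\eta)$ shows that, for each $\delta>0$, at most $C2^{(1-c)n}$ bands have

$$|n^{-1}\log_2d_{n,j}+1/D_1|>\delta,$$

where $0<c<1$. The number of times up to $t$ spent in such bands is at most $C\sum_{k\le n}|m_k|2^{(1-c)k}=o(t)$. Letting $\delta$ decrease slowly to zero gives the second limit in Equation (13).

Whenever $m_n\ne0$, which happens infinitely often, both the largest and the smallest band of level $n$ are visited. The quantities $-n^{-1}\log_2\max_jd_{n,j}$ and $-n^{-1}\log_2\min_jd_{n,j}$ converge to $1/D_{-\infty}$ and $1/D_\infty$, as follows from Equation (27) on letting $s\to\pm\infty$. Equation (37) now gives Equation (14), and (iv) is proved.

For $\zeta=2$ the extreme bands scale as $\alpha^{-n}$ and $\alpha^{-2n}$ [14,15]. The two exponents in Equation (14) then differ by

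$$\frac1{D_\infty}-\frac1{D_{-\infty}}=\frac{\ln\alpha}{\ln2}=\frac1{1-q_0}.\tag{38}$$

This is the combination of dimensions found in [7] for the extreme orbit. We see that it measures the spread of the fluctuations along almost every trajectory.

### 5.2. Dual Indexes within the Attractor

The points of the attractor are those with binary words, and under $\nu$ their symbols are independent fair bits. Thus the restriction of $\nu$ to the band $\Psi_{n,i}(I)$ is $2^{-n}$ times the image of the corresponding measure $\nu_n$ of $f_n$. Equation (23) holds for binary words at all times. With $s=1-q$ and $t=i+r2^n-j$, it gives

$$\int_{\Psi_{n,i}(I)}\xi_t^s\,d\nu\asymp2^{-n}\,d_{n,i}^{-s}\,d_{n,j}^s\int|(f_n^r)'|^s\,d\nu_n.\tag{39}$$

The points $y$ whose word begins with exactly $k$ zeros have $\nu_n$-measure $2^{-k-1}$ and satisfy $|y|\asymp\alpha^{-k}$. Hence, uniformly in $n$,

$$\int|f_n'|^s\,d\nu_n\asymp\sum_{k\ge0}2^{-k}\alpha^{-(\zeta-1)sk}.$$

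The series converges exactly when $s>-(1-q_0)$, that is, when $q<2-q_0$. If it diverges, then $s<0$, and the bound $\xi_t\le L^{t-1}|f'|$ shows that $\langle\xi_t^s\rangle_\nu$ is infinite for all $t\ge1$.

Suppose that it converges. For the upper bound choose $2^{n-1}<2T\le2^n$. Then $r\le1$, and each pair $(i,j)$ occurs at most once in the window. Equation (39) gives

$$T\,\overline{\langle\xi_t^s\rangle_\nu}\le C2^{-n}Z_n(-s)Z_n(s).$$

For the reverse inequality choose $2^n\le T<2^{n+1}$. Then $r\le4$, and each pair occurs at least once. Restrict the last integral in Equation (39) to words that begin with $1,1,1$, a set of measure $1/8$. By Equation (21) applied to $f_n$, the points $y,\ldots,f_n^3(y)$ avoid the central band of level three. They stay a fixed distance from $0$, so the integral is at least $c$. Equation (27) now proves (v).

The exponent in Equation (15) is unchanged under $q\mapsto2-q$. The two dual moments are both finite exactly when $q_0<q<2-q_0$. The conjugate indexes of [1,4] are therefore the endpoints of the interval on which this duality holds.

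## 6. Discussion and Conclusions

The review [1] pursues two questions: the existence of Pesin-like identities at the onset of chaos, and the relation between the dynamics towards and within the attractor. Equation (34) answers both for extended ensembles. The moments of the sensitivity equal, up to bounded factors, the sums that define the entropies of trajectories, multiplied by the mean power of the diameters of the attractor.

The results also clarify the disagreement between [10] and [11]. With the coarse-grained entropy, the $q$-deformed identity does extend to ensembles, and its index is fixed by Equation (12). With the entropy of whole trajectories, no index makes both sides grow linearly, because $q_{\rm av}<q_{\rm KS}$. An identity nevertheless exists on the logarithmic time scale, namely Equation (11). Its additional term expresses the compression of the ensemble into ever narrower bands. This is compatible with the argument of [11] for the stationary measure, under which the mean of $\ln\xi_t$ vanishes.

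The ensemble exponents are analytic in $q$ throughout $0<q<\zeta/(\zeta-1)$. The $q$-phase transitions associated in [1,4] with special families of orbits thus produce no singularity in the ensemble moments within this range. The index $q_0$ reappears instead in the spread of the fluctuations, Equation (38), and in the divergence threshold of Equation (15).

Three limitations should be kept in mind. First, our power laws are two-sided bounds. They allow for log-periodic amplitudes, and we do not claim that slopes such as $S_q(t)/t$ converge. Second, the moments of the sensitivity are averaged over a window of times, although Equations (9), (14) and (37) need no such average. Third, we have taken $\zeta$ to be an even integer in order to invoke Equation (3). Other values of $\zeta$, and the quasiperiodic route to chaos, are not covered.
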